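\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RDO}{\textsf{RDO}}
\newcommand{\MRG}{\textsf{MRG}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\out}{\mathrm{out}}

\title{Upper Bounds for Randomized Greedy Matching\\ at Every Odd Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Random Decision Order (\RDO), the vertices of a graph act in uniformly random order, and each takes its favorite unmatched neighbor under fixed adversarial preferences.
The algorithm is at least $0.639$-approximate on bipartite graphs, and Mukherjee recently showed that it is at most $0.5946$-approximate on general graphs.
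The known examples that separate the two classes are built on triangles.

We show that the separation needs no short odd cycles.
For every odd $\ell$, the ratio of \RDO{} on graphs of odd girth at least $\ell$ is strictly below its bipartite ratio, and the difference is $\ell^{-\Theta(1)}$.
We also lower the bound for general graphs to $0.5944$.

Both upper bounds come from one certification lemma.
It joins small gadgets through queues that are consumed on a prescribed schedule, and it reduces the fluid limit to inequalities for one gadget at a time.
\end{abstract}

\section{Introduction}

Let $\nu(G)$ be the maximum size of a matching in $G$.
Every greedy algorithm finds at least $\nu(G)/2$ edges, and a random order on the edges does no better in the worst case~\cite{DF91}.
A random order on the vertices does better~\cite{ADFS95}, even against adversarial choices of neighbors~\cite{TWZ23}.

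\begin{definition}[Random Decision Order, \RDO]
Every vertex has a fixed preference list of its neighbors.
The vertices act in uniformly random order.
An acting vertex that is still unmatched is matched to the first unmatched vertex of its list, if there is one.
\end{definition}

With independent uniformly random lists, this is Modified Randomized Greedy (\MRG).
For odd $\ell\ge3$, let $\rho_\ell$ be the infimum of $\E|M|/\nu(G)$ for \RDO{}, over all lists and all graphs with no odd cycle shorter than $\ell$.
So $\rho_3$ is the ratio on general graphs.
We write $\rho_\infty$ for the ratio on bipartite graphs.

\subsection{Background and Related Work}

Tang, Wu, and Zhang~\cite{TWZ23} introduced \RDO{} and proved $\rho_\infty\ge0.639$ and $\rho_3\ge0.531$.
They separated the two ratios with the \emph{paw}, a triangle with a pendant edge, which gives $\rho_3\le5/8$.

Mukherjee~\cite{Muk26} analyzed large graphs made of small gadgets through their fluid limits, using Wormald's method~\cite{Wor99}.
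That paper proves $\rho_\infty\le31/48$ on the Double-Bomb graphs of~\cite{TWZ23}, and $\rho_3\le0.594531\ldots$ by attaching paws to a pool of extra edges.
It also bounds the ratio of \MRG{} by $0.6569$.
It is the closest earlier work, and we follow its plan of gadgets, fluid limit and end phase.

Derakhshan and Yu~\cite{DY26} began the study of these algorithms in terms of odd girth, with lower bounds for Ranking.
We know of no earlier example without triangles on which \RDO{} falls below its bipartite ratio.

\paragraph{Borrowed ideas:}
Our prices are the gain-sharing functions of the randomized primal--dual method~\cite{DJK13}, and the two expressions in~\eqref{eq:AS} are the lower bounds derived in~\cite{TWZ23}.
Our queues use nested neighborhoods, as in the triangular instance of~\cite{KVV90}.
Charging a loss to the many edges of a long alternating path is the idea behind the blockers of~\cite{DY26}, which extend the victims of~\cite{HKTWZZ20}.

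\subsection{Our Results}

Our main result extends the separation to every odd girth, and shows that it decays polynomially.

\begin{theorem}[\RDO{} at every odd girth]\label{thm:girth}
There is a constant $c>0$ such that, for every odd $\ell\ge3$,
\[
c\,\ell^{-111}\ \le\ \rho_\infty-\rho_\ell\ \le\ \frac{10+4\ln\ell}{\ell-1}.
\]
\end{theorem}

We have not optimized the exponent.
To compare with $\rho_\infty$ at this precision, we first identify it through an integral equation (Lemma~\ref{lem:prices}).
Since the second inequality holds for all lists, \MRG{} is also $(\rho_\infty-O(\log\ell/\ell))$-approximate on these graphs.

For $\ell=3$, the same toolkit gives a small numerical improvement on~\cite{Muk26}.

\begin{theorem}[\RDO{} on general graphs]\label{thm:general}
$\rho_3<0.5944$.
\end{theorem}

\begin{table}[h]
\centering\small
\caption{Bounds for \RDO. Here $0.639\le\rho_\infty\le31/48$.}
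\begin{tabular}{lcccc}
\toprule
& \multicolumn{2}{c}{Lower bound} & \multicolumn{2}{c}{Upper bound}\\
& Previous & Ours & Previous & Ours\\
\midrule
General graphs & $0.531$~\cite{TWZ23} & -- & $0.5946$~\cite{Muk26} & $0.5944$\\
Odd girth $\ge\ell\ge5$ & $0.531$~\cite{TWZ23} & $\rho_\infty-O(\log\ell/\ell)$ & $31/48$~\cite{Muk26} & $\rho_\infty-c\,\ell^{-111}$\\
\bottomrule
\end{tabular}
\end{table}

We do not determine $\rho_3$, and we prove no new upper bound for \MRG.

\paragraph{Organization:}
Section~\ref{sec:prelims} defines gadgets and prices.
Section~\ref{sec:toolkit} proves the certification lemma and tests it on the Double-Bomb.
Section~\ref{sec:paw} proves Theorem~\ref{thm:general}, Section~\ref{sec:girth} proves Theorem~\ref{thm:girth}, and Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries and Notation}\label{sec:prelims}

\subsection{The Algorithm in Rank Form}

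Each vertex $w$ draws an independent uniform \emph{rank} $y_w\in[0,1]$ and acts at time $y_w$.
A vertex is \emph{free} until it is matched.
Of the two endpoints of a matching edge, the one that acted is \emph{active} and the other is \emph{passive}.

Equivalently, \RDO{} scans the pairs $(w,x)$ in order of $y_w$, and then of the position of $x$ in the list of $w$.
It adds $wx$ when both vertices are free.
Suppose that two scans with the same ranks have free sets that differ, at some point, in a single \emph{extra} vertex $p$.
They agree until one of them matches $p$, say to $q$.
Then $q$ is the extra vertex, and it is free only in the other scan.
So the edges on which they disagree form an alternating path, traversed in scanning order.
This fact is standard~\cite{TWZ23,DY26}.

\subsection{Gadgets and Prices}

\begin{definition}[Gadget]
A \emph{gadget} is a finite graph with a perfect matching and preference lists.
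Besides neighbors, a list may contain \emph{outlets} $\out(t)$, each with a \emph{closing time} $t$.
A vertex may also have a \emph{deadline}, in which case it must have an outlet that closes at its deadline.
Closing times and deadlines are the \emph{special times} of the gadget.
Forgetting their values leaves its \emph{shape}.
\end{definition}

In the \emph{ideal run} of a gadget, an acting free vertex takes the first entry of its list that is a free neighbor or an outlet that has not closed.
A vertex that is still free at its deadline is \emph{drained}.
A vertex that uses an outlet or is drained stops being free.

A \emph{price function} is a bounded measurable $g\colon[0,1]\to\mathbb R$, and we write $\Gamma(t)=\int_0^tg$.
A vertex gains $g(t)$ if it takes a neighbor or an outlet at time $t$.
It gains $1-g(t)$ if it is taken or drained at time $t$.
The \emph{value} $V(K)$ of a gadget $K$ is the expected total gain in its ideal run.

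Two gadgets recur.
Both consist of one edge $uv$, with lists $\out(\theta)\succ v$ for $u$ and $\out(\tau)\succ u$ for $v$, where $\tau\le\theta$.
In the \emph{sink}, $u$ has deadline $\theta$, and we call $u$ the \emph{hub} and $v$ the \emph{antenna}.
The \emph{source} has no deadline.
In both, $u$ has been taken by time $y\le\theta$ with probability $(y-\tau)^+$, given that it has not acted.
So the outlets contribute
\[
B(\theta,\tau)=\Gamma(\theta)+\Gamma(\tau)-\int_\tau^\theta(y-\tau)g(y)\,dy.
\]
Adding the edge $uv$ and the drain, the values of the sink and the source are
\begin{equation}\label{eq:AS}
\begin{aligned}
A(\theta,\tau)&=B(\theta,\tau)+\int_\tau^\theta(1-y)\,dy+(1-\theta)(1-\theta+\tau)(1-g(\theta)),\\
S(\theta,\tau)&=B(\theta,\tau)+\tfrac12(1-\theta)^2+\tfrac12(1-\tau)^2.
\end{aligned}
\end{equation}

\section{The General Toolkit and Its Application to the Double-Bomb}\label{sec:toolkit}

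\subsection{Our Toolkit}

\paragraph{Step 1: Balance the gadgets:}
Given a mixture of gadgets, we add sinks until outlets are used at the same rate as vertices are drained, at all times.
Each use of an outlet can then be paired with a drain, and the two gains add up to one edge.

\paragraph{Step 2: Turn outlets into edges:}
We sort the vertices with deadlines into queues.
An outlet $\out(t)$ becomes the part of a queue with deadlines up to $t$.
Using many queues keeps the odd girth large.

\paragraph{Step 3: Track the queues:}
We show that at time $t$ each queue has been consumed up to deadline about $t$.
Almost every gadget then follows its ideal run.

\subsection{Certification Lemma}

Let $\sigma$ be a finite measure on gadgets.
Write $D_\sigma(t)$ and $R_\sigma(t)$ for the expected rates of outlet uses and of drains at time $t$ in the ideal runs, integrated against $\sigma$.

\begin{lemma}[Certification lemma]\label{lem:cert}
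Fix $T<1$, a price function $g$ and a number $\rho$.
Let $\tau(\theta)\in[0,\theta]$, for $0\le\theta\le T$, be either zero or increasing with a Lipschitz inverse.
Let $\sigma$ have finitely many shapes, and special times in $[0,T]$.
Suppose that the following hold.
\begin{enumerate}
\item[(C1)] (Sinks) $A(\theta,\tau(\theta))\le\rho$ for $0\le\theta\le T$.
\item[(C2)] (Regularity) Under $\sigma$, each special time has a bounded density, except that closing times may have an atom at $T$.
\item[(C3)] (Net demand) $0<\lambda_0\le D_\sigma-R_\sigma\le\lambda_1$ on $[0,T]$.
\item[(C4)] (Saving) $\Delta:=\int(\rho\,\nu(K)-V(K))\,d\sigma\ge0$.
\end{enumerate}
If all gadgets of $\sigma$ have odd girth at least $\ell$, where $\ell=\infty$ means bipartite, then
\[
\rho_\ell\le\rho-\frac{\Delta}{\int\nu\,d\sigma+C_T\lambda_1},
\]
where $C_T$ depends only on $T$.
\end{lemma}

\begin{proof}
\emph{Balancing.}
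Add the sinks $(\theta,\tau(\theta))$ with density $m(\theta)$.
If $\tau=0$, omit the outlets of their antennas.
Outlet uses and drains have equal rates when
\[
(1-t)(1-t+\tau(t))\,m(t)=D_\sigma(t)-R_\sigma(t)+\int_t^T\kappa(\theta,t)\,m(\theta)\,d\theta,
\]
where $\kappa(\theta,t)\in[0,2]$ is the rate at which the sink with deadline $\theta$ uses outlets at time $t$.
Iterating this Volterra equation gives a solution with $0\le m\le C_T\lambda_1$.

Let $\mu$ be the enlarged measure, which still satisfies (C2).
Let $\lambda(t)\ge\lambda_0$ be its common rate, and put $\Lambda(t)=\int_0^t\lambda$.
If $I$ is the expected number of edges matched inside gadgets, integrated against $\mu$, then $\int V\,d\mu=I+\Lambda(T)$, because the prices cancel.
By (C1) and (C4), it suffices to find graphs whose ratio approaches $(I+\Lambda(T))/\int\nu\,d\mu$.

\medskip\noindent\emph{The graph.}
The \emph{ports} of a shape are its outlets and its deadlines.
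Form a multigraph with one node per shape and one central node, joining each shape to the central node once for each port.
Take a finite covering $\mathcal B$ of this multigraph with girth greater than $2\ell$; finite graphs have finite coverings of arbitrarily large girth.
The lifts of the central node are the \emph{queues}.
Each queue meets exactly one lift of each port.

At each lift of a shape of total mass $w$, place $\lfloor wn\rfloor$ independent samples from $\mu$ conditioned on that shape.
A vertex with a deadline is a \emph{member} of the queue at the other end of that port.
Replace each outlet $\out(t)$ by the members of its queue with deadline at most $t$, in order of deadline.
Each member appends its new neighbors to the end of its list.
The gadgets provide a perfect matching.

\medskip\noindent\emph{Odd girth.}
The graph maps homomorphically to the graph $H$ with one gadget per lifted shape, in which each queue joins all its outlet vertices to all its members.
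A cycle of $H$ shorter than $\ell$ projects into a subtree of $\mathcal B$.
The parts of the cycle on the two sides of an edge of this subtree can meet only in the vertex that carries that port.
So the cycle stays in one gadget, or in the complete bipartite graph of one queue.
In either case it is even.

For $\ell=\infty$, properly color each shape with $0$ and $1$, and start from the following double covering.
In copy $i$ of a shape, a vertex of color $j$ is a member of queue $i+j$ and has its outlets in queue $i+j+1$, modulo $2$.
Let $\mathcal B$ be a further covering of girth greater than $4$.
Then $i+j$ is a proper $2$-coloring of our graph.

\medskip\noindent\emph{Tracking the queues.}
The \emph{head} $h(t)$ of a queue is the least deadline of a free member, or $T$ if there is none.
Let $\eps(t)=\delta e^{Lt}$, with $L$ large and then $\delta$ small, and let $t_1=T-2\eps(T)$.
We claim that, with probability $1-o(1)$, every queue satisfies $|h(t)-t|<\eps(t)$ for all $t\le t_1$.

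Let $t\le t_1$ be the first time at which this fails.
Call a gadget \emph{sensitive} if one of its ranks $y\le t$ is within $\eps(y)$ of one of its special times.
By (C2) and the Glivenko--Cantelli theorem, the number of sensitive gadgets is at most
\[
Cn\int_0^t\eps(y)\,dy+o(n)\le Cn\,\eps(t)/L+o(n),
\]
uniformly in $t$.
Here and below, $C$ is independent of $L$ and $\delta$.

A member uses an appended entry only if it is free while the outlet closing at its deadline offers nothing.
Its rank $y$ is then within $\eps(y)$ of its deadline, so its gadget is sensitive.
Call a gadget \emph{bad} if it is sensitive, or if it loses a vertex to an appended entry.
The number of bad gadgets obeys the same bound, with a larger $C$.

Consider a gadget that is not bad.
By induction over its ranks $y\le t$, it has the same free vertices and usable outlets at time $y$ as in its ideal run.
Indeed, all heads are within $\eps(y)$ of $y$, and none of its special times is.
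By the law of large numbers, each queue has therefore been used
\[
n\Lambda(t)\pm\big(Cn\,\eps(t)/L+o(n)\big)
\]
times through outlets, and each use took the member at the head.

If $h(t)\ge t+\eps(t)$, these uses took every member that is ideally drained before $t+\eps(t)$, apart from those in bad gadgets.
If $h(t)\le t-\eps(t)$, they took only members that are ideally drained by $t-\eps(t)$, with the same exception.
The number of members ideally drained by time $x$ is $n\Lambda(x)+o(n)$, uniformly in $x$.
Both cases give $\lambda_0\eps(t)\le C\eps(t)/L+o(1)$, which is false for large $L$.
This proves the claim.

\medskip\noindent\emph{The end phase.}
At time $t_1$, only $O(\eps(T)n)$ members are free, so only that many more edges use a queue.
Only $O(\eps(T)n)$ gadgets are bad, are involved in such an edge, or have a rank or a deadline in $[t_1-\eps(T),T]$.
All other gadgets follow their ideal runs to the end.
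Hence the ratio tends to $(I+\Lambda(T))/\int\nu\,d\mu$ as $n\to\infty$ and then $\delta\to0$.
Some outcome of the sampling has at most the average ratio.
\end{proof}

\subsection{The Double-Bomb via Lemma~\ref{lem:cert}}

Take $T=1/2$, $\tau=0$ and $g(t)=\frac13+\frac1{48}(1-t)^{-3}$ on $[0,T]$.
Direct integration gives $A(\theta,0)=S(T,T)=31/48$.
Let $\sigma$ be a unit mass on the source $(T,T)$, so that $D_\sigma=2$ and $R_\sigma=0$.
The lemma recovers the bound $\rho_\infty\le31/48$ of~\cite{Muk26}.

\section{General Graphs and the Paw with a Queue}\label{sec:paw}

In the pool of~\cite{Muk26}, an antenna that acts early takes its own hub.
We send it to the queue instead, during the first half of the life of that hub.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $T=0.22$, $\rho=0.5944$ and $\tau(\theta)=\theta/2$.
Let $g(t)=a_0+a_1t+a_2t^2+a_3t^3$, with
\[
(a_0,a_1,a_2,a_3)=(0.4056,\ 0.217,\ 0.34,\ 0.8).
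\]
Let $\sigma$ be a unit mass on the paw with triangle $abc$, pendant edge $cd$, and lists
\[
a\colon c\succ b,\qquad b\colon c\succ a,\qquad c\colon b\succ a\succ d,\qquad d\colon\out(T)\succ c.
\]
No vertex takes $d$, so $D_\sigma=1$ and $R_\sigma=0$.
Thus (C2) and (C3) hold.

\paragraph{(C1) The sinks:}
Expanding~\eqref{eq:AS} gives
\begin{align*}
A(\theta,\theta/2)={}&1-a_0+(3a_0-1-a_1)\,\theta+\big(\tfrac{17}8a_1-\tfrac58a_0+\tfrac18-a_2\big)\theta^2\\
&+\big(\tfrac{15}8a_2-\tfrac{29}{48}a_1-a_3\big)\theta^3+\big(\tfrac{113}{64}a_3-\tfrac{113}{192}a_2\big)\theta^4-\tfrac{369}{640}a_3\theta^5\\
\le{}&0.5944-0.0002\,\theta-0.007\,\theta^2-0.29\,\theta^3+1.22\,\theta^4.
\end{align*}
Since $1.22\,T<0.29$, this is at most $\rho$ on $[0,T]$.

\paragraph{(C4) The saving:}
The paw matches two of its own edges if $d$ acts first and after time $T$, and one otherwise.
Its value is therefore
\[
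1+\Gamma(T)+\tfrac14(1-T)^4<1+0.09616+0.09254=1.1887<2\rho.
\]
So $\Delta>0$, and Lemma~\ref{lem:cert} gives $\rho_3<0.5944$.
\end{proof}

\section{Graphs of Large Odd Girth}\label{sec:girth}

We first find prices under which every sink and source has value at least some $\rho^*$, with equality for enough of them.
These prices give the lower bound on $\rho_\ell$, and show that $\rho^*=\rho_\infty$.
We then build a gadget of large odd girth whose value per edge is below $\rho^*$.

\subsection{The Optimal Prices}

\begin{lemma}\label{lem:prices}
There are numbers $\rho^*$, $T\in[\frac12,\frac35]$ and $C$, a nondecreasing Lipschitz function $g\colon[0,1]\to[\frac13,\frac12]$, and an increasing bi-Lipschitz function $\tau$ on $[0,T]$, with $0<\tau(\theta)<\theta$ for $\theta>0$, such that:
\begin{enumerate}
\item[(i)] $A(\theta,t)\ge\rho^*$ and $S(\theta,t)\ge\rho^*$ for all $0\le t\le\theta\le1$;
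\item[(ii)] $A(\theta',\tau(\theta))\le\rho^*+C(\theta-\theta')^2$ whenever $\tau(\theta)\le\theta'\le\theta\le T$;
\item[(iii)] $S(\theta,t)\le\rho^*+C(T-\theta)^2+C(T-t)^2$ for $t\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The equation.}
For $\rho\in[\frac35,\frac{31}{48}]$, we define $g$ on $[0,\frac35]$ by
\begin{equation}\label{eq:volterra}
\min_{0\le\tau\le\theta}A(\theta,\tau)=\rho.
\end{equation}
Solved for $g(\theta)$, this reads
\[
1-g(\theta)=\max_{0\le\tau\le\theta}\frac{\rho-B(\theta,\tau)-\int_\tau^\theta(1-y)\,dy}{(1-\theta)(1-\theta+\tau)}.
\]
Changing $g$ by $\xi$ changes the right side by $O(\int_0^\theta|\xi|)$.
So Picard iteration gives a unique continuous solution, which depends continuously on $\rho$ and has $g(0)=1-\rho$.
Writing $\tau$ as a fraction of $\theta$ shows that $g$ is Lipschitz.
Identities for derivatives below hold almost everywhere.

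Put $\psi(t)=g(t)-\Gamma(t)+t$ and $b(\theta)=\Gamma(\theta)+(1-\theta)(1-g(\theta))$.
Then
\[
\partial_\tau A(\theta,\tau)=\psi(\tau)+b(\theta)-1,
\]
which equals $\theta g(\theta)$ at $\tau=\theta$.
So, while $g>0$, a minimizer $\tau=\tau(\theta)$ in~\eqref{eq:volterra} is less than $\theta$.
The function $A(\cdot,\tau)$ then has a local minimum at $\theta$, and setting its derivative to zero gives
\begin{equation}\label{eq:ode}
(1-\theta)g'=3g-1-\frac{\tau g}{1-\theta+\tau},\qquad b'=-\frac{(1-\theta)g}{1-\theta+\tau}.
\end{equation}
Since $0\le\tau/(1-\theta+\tau)\le\theta$, it follows that
\begin{equation}\label{eq:crude}
(3-\theta)g-1\le(1-\theta)g'\le3g-1,\qquad\psi'\ge\frac{2g-\theta}{1-\theta}.
\end{equation}

\medskip\noindent\emph{Monotonicity.}
Consider the initial interval on which $\frac13<g<\frac5{12}$.
There $\psi$ is strictly increasing, so $\tau(\theta)>\theta/2$ exactly when
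\[
F(\theta):=\psi(\theta/2)+b(\theta)-1
\]
is negative.
Suppose that $F(\theta)<0$, and put $s=\theta/2$.
By~\eqref{eq:crude}, the derivative of $(1-t)g(t)$ is at most $2g-1\le-\frac16$.
Hence
\[
(1-s)F'(\theta)\ge g(s)-\frac s2-(1-\theta)g(\theta)\ge s\,g(s)-\frac s2+\frac s6\ge0.
\]
As $F(0)=0$, the function $F$ never becomes negative.

So $\tau(\theta)\le\theta/2$, and~\eqref{eq:ode} gives $(1-\theta)g'\ge\big(3-\frac\theta{2-\theta}\big)g-1$.
The increasing function
\[
g_0(\theta)=\frac14+\frac1{6(2-\theta)}+\frac1{12(2-\theta)^2}
\]
satisfies this with equality, and $g_0(0)=\frac{17}{48}\le g(0)$.
Therefore $g\ge g_0$ and $g'\ge g_0'>0$ on the initial interval.
Once $g$ reaches $\frac5{12}$, the first inequality of~\eqref{eq:crude} keeps it nondecreasing, since $3-\theta\ge\frac{12}5$.
In either case $g(\frac35)>\frac25$, because $g_0(\frac35)>0.41$.

\medskip\noindent\emph{The choice of $\rho^*$.}
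Let $\Phi(t)=\Gamma(t)+\frac12(1-t)^2$, so that $S(t,t)=2\Phi(t)$.
Its minimum on $[0,\frac35]$ is at the interior point $T$ with $g(T)=1-T$.
For $\rho=\frac35$ we have $g\ge\frac25$, so $2\Phi(T)\ge0.64>\rho$.
For $\rho=\frac{31}{48}$, \eqref{eq:crude} gives $g(t)\le\frac13+\frac1{48}(1-t)^{-3}$, so $2\Phi(T)\le2\Phi(\frac12)\le\rho$.
By continuity, some $\rho=\rho^*$ satisfies $2\Phi(T)=\rho^*$.

For this value, $0\le A(T,T)-S(T,T)=(1-T)(2T-1)$, so $T\ge\frac12$.
We now redefine $g$ to be $1-T$ on $[T,1]$.
Then $\frac13\le g\le\frac12$.

\medskip\noindent\emph{The inequalities.}
We have $S(\theta,t)=\Phi(\theta)+\Phi(t)-\int_t^\theta(y-t)g(y)\,dy$.
Since $\Phi'$ is Lipschitz and vanishes at $T$, this gives (iii).
Since $\Phi''\ge1$ and $g\le\frac12$, it also gives
\[
S(\theta,t)-\rho^*\ge\tfrac12(\theta-T)^2+\tfrac12(t-T)^2-\tfrac14(\theta-t)^2\ge0.
\]

For $\theta\le T$, the bound $A\ge\rho^*$ is~\eqref{eq:volterra}.
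On $[\max(t,T),1]$ the function $A(\cdot,t)$ is concave, with second derivative $1-3g(T)$, so we check the endpoints.
We have $A(1,t)=S(1,t)$.
For $t\le T$ we have $A(T,t)\ge\rho^*$, and for $t\ge T$ we have $A(t,t)-S(t,t)=(1-t)(T+t-1)\ge0$.
This proves (i).

On $[0,T]$, both $\psi'$ and $-b'$ lie between positive constants.
For $\theta>0$ we have $\partial_\tau A(\theta,0)=b(\theta)-b(0)<0$, so the minimizer is interior and $\psi(\tau(\theta))=1-b(\theta)$.
Thus $\tau$ is increasing and bi-Lipschitz.
Finally, $\partial_\tau A(\theta',\cdot)$ is Lipschitz and vanishes at $\tau(\theta')$, which gives (ii).
\end{proof}

We use these prices from now on.

\subsection{The Lower Bound}

\begin{proposition}\label{prop:lower}
We have $\rho_\infty=\rho^*$, and $\rho_\ell\ge\rho^*-(10+4\ln\ell)/(\ell-1)$ for every odd $\ell\ge3$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:cert}, with a unit mass on the source $(T,T)$, gives $\rho_\infty\le\rho^*$.
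For the lower bounds, fix a graph $G$ and a maximum matching $M^*$.
Write $\gamma_v(G)$ for the gain of $v$ in the run on $G$.
These gains sum to $|M|$.
For $uv\in M^*$, using the same ranks in both runs, define
\[
\mathrm{loss}_v=(\gamma_v(G-u)-\gamma_v(G))^+.
\]

\medskip\noindent\emph{One optimal edge.}
Following~\cite{TWZ23}, we show that
\begin{equation}\label{eq:pair}
\E[\gamma_u(G)+\gamma_v(G)+\mathrm{loss}_u+\mathrm{loss}_v]\ge\rho^*.
\end{equation}
Fix all other ranks, and consider the run in which $u$ and $v$ never act.
Let $\theta$ be the first time at which one of them, say $u$, is taken, with $\theta=1$ if neither is.
For $w\in\{u,v\}$, let $\tau_w\le\theta$ be the time until which $w$ has a free neighbor that it prefers to its partner.

If the first of $u,v$ acts before $\theta$ and takes its partner, the sum in~\eqref{eq:pair} is at least $1$.
If it takes another vertex, the sum is at least its own gain plus the gain that its partner has when it is deleted.
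If neither acts before $\theta$, and $\theta<1$, the sum is at least $1-g(\theta)$.

With its partner deleted, $w$ gains $g(y_w)$ whenever $y_w<\tau_w$.
So if $\theta=1$, the sum is at least the total gain of the source with closing times $\tau_u,\tau_v$.
If $\theta<1$, the vertex that takes $u$ is free until $\theta$.
In $G-v$, the vertex $u$ therefore gains $g(y_u)$ if $y_u<\theta$, and $1-g(\theta)$ otherwise.
So the sum is at least the total gain of the sink $(\theta,\tau_v)$; when $u$ takes $v$, we use $2g\le1$ here.
Lemma~\ref{lem:prices}(i) now gives~\eqref{eq:pair}.

\medskip\noindent\emph{A loss closes an odd cycle.}
Let $u=x_0,x_1,\ldots$ be the alternating path between the runs on $G$ and $G-u$.
Its first edge is in $M$.
A vertex of odd index is matched earlier in the scan on $G$.
It gains at least as much there, since $g$ is nondecreasing and at most $\frac12$.
So $\mathrm{loss}_v>0$ implies $v=x_{2j}$, and the edge $uv$ closes a cycle of length $2j+1$.
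In a bipartite graph there are no losses, which proves $\rho_\infty=\rho^*$.
In general, $j\ge(\ell-1)/2$.

\medskip\noindent\emph{Charging the losses.}
For $e\in M$ and an endpoint $x$ of $e$, define a run $\mathcal R(e,x)$ as follows.
It copies the run on $G$ until $e$ is about to be added, deletes the other endpoint of $e$ instead, and continues.
Let $Z(e,x)$ be the sum of $(\gamma_v(\mathcal R(e,x))-\gamma_v(G))^+$ over the vertices $v$ that are free in $G$ just after $e$ and have $y_v\le1-1/\ell$.

For each $i<j$, the run on $G-u$ coincides with $\mathcal R(x_{2i}x_{2i+1},x_{2i+1})$ from that edge on.
So each loss with $y_v\le1-1/\ell$ appears in at least $(\ell-1)/2$ of these sums.

The vertices that contribute to $Z(e,x)$ lie on one alternating path, and are matched earlier in $\mathcal R(e,x)$ than in $G$.
They are of three kinds.
\begin{itemize}
\item At most one is unmatched in $G$, and it contributes at most $1$.
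\item A vertex that is passive in $G$, at time $r'$, contributes only if it is passive in $\mathcal R(e,x)$ at some time $r<r'$. It then contributes $g(r')-g(r)$. The intervals $(r,r')$ are disjoint, so these terms sum to at most $1$.
\item A vertex that is active in $G$ contributes only if it is the extra vertex just before its own rank, and then at most $1$. At each time $t$ the extra vertex is determined by the past, and it acts at rate at most $1/(1-t)$. Given the history up to $e$, the expected number of such vertices is therefore at most $\ln\ell$.
\end{itemize}
There are at most $2\nu(G)$ pairs $(e,x)$.
The vertices of $M^*$ with rank above $1-1/\ell$ lose at most $2\nu(G)/\ell$ in expectation.
Hence
\[
\E\sum_v\mathrm{loss}_v\le\frac{2}{\ell-1}\cdot2\nu(G)\,(2+\ln\ell)+\frac{2\nu(G)}\ell,
\]
and summing~\eqref{eq:pair} over $M^*$ completes the proof.
\end{proof}

\subsection{The Relay}

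\paragraph{Intuition:}
In a source $uv$ that closes near $T$, give $v$ one more neighbor $c$ for a time $\delta$.
By Lemma~\ref{lem:prices}, this changes the values only by $O(\delta^2)$.
Now arrange that an earlier action of $u$ makes $c$ disappear, with some fixed probability.
This saves a term linear in $\delta$, since it deprives $v$ of its option when $u$ is already matched.
The effect can travel along a long path of sinks at little cost, because each sink already has value $\rho^*$.

\paragraph{The construction:}
Fix $k\ge1$.
Let $N=C_1k^3$ for a large absolute integer $C_1$, and put $\alpha=N^{-6}$ and $\delta=N^{-9}$.
Implicit constants below do not depend on $k$ or $C_1$.
For $\theta\in[T-\delta,T]$, let
\[
t_i=\theta-2\delta+i\delta/k\quad(0\le i\le k),\qquad s=t_0-\alpha.
\]
For large $C_1$ we have $s>\tau(T)$.
The \emph{relay} $K_\theta$ has the following parts.
\begin{itemize}
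\item For $0\le i\le k$, a \emph{pool} of $N$ sinks $(\theta,\tau(\theta))$. Their hubs form an ordered set $P_i$.
\item For $1\le i\le k$, a group of $n_i$ sinks $(t_i,\tau(t_i))$. Their hubs form a set $W_i$ of \emph{movers}, whose lists are changed to begin with
\[
\out(t_{i-1})\succ P_{i-1}\succ P_i\succ\out(t_i).
\]
\item An edge $uv$, with lists $\out(s)\succ P_0\succ\out(t_k)\succ v$ for $u$ and $\out(t_k)\succ c\succ u$ for $v$. The vertex $c\in P_k$ is chosen below.
\end{itemize}
All other neighbors of a hub come last in its list, so it never chooses them.
Without $uv$ the relay is bipartite, and every path from $u$ to $v$ passes through
\[
u,\ P_0,\ W_1,\ P_1,\ \ldots,\ W_k,\ P_k,\ v.
\]
So its odd girth is at least $2k+3$.

The expected number of free hubs in a pool at time $s$ is $m=N(1-s)(1-s+\tau(\theta))=\Theta(N)$.
Call $(t_{i-1},t_i)$ \emph{stage $i$}.
A mover of $W_i$ acts while free in stage $i$ with probability $\Theta(\delta/k)$.
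Choose $n_i$ so that the expected number of such movers is within $1$ of $3m/2$ for $i=1$, and within $1$ of $m$ for $i\ge2$.
Then $\nu(K_\theta)=O(k^2N/\delta)=O(N^{11})$.

\begin{lemma}\label{lem:relay}
For a suitable $c$, we have $V(K_\theta)\le\rho^*\nu(K_\theta)-N^{-16}/12$.
\end{lemma}

\begin{proof}
\emph{The movers.}
A free mover that acts at a time $y$ before its deadline gains $g(y)$, whichever entry it uses.
Only its antenna can take it.
So each of these sinks still has value $\rho^*$.

\medskip\noindent\emph{The pools.}
For a pool hub $z$, let $\theta_z\le\theta$ be the time at which $z$ would be taken or drained if neither it nor its antenna acted.
This time depends only on the other ranks.
Given $\theta_z$, the sink of $z$ has value
\[
A(\theta_z,\tau(\theta))\le\rho^*+C(\theta-\theta_z)^2,
\]
by Lemma~\ref{lem:prices}(ii).
We always have $\theta_z\ge s$, and $\theta_z\ge t_0$ unless $z\in P_0$ and $y_u\in(s,t_0)$.
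So the pools exceed $\rho^*$ per sink by a total of $O(kN\delta^2+N\alpha^3)$.

\medskip\noindent\emph{The edge $uv$.}
Fix all other ranks, and call the run in which $u$ and $v$ never act the \emph{reference run}.
Let $\theta_u$ be the later of $t_k$ and the time at which $P_0$ empties in that run.
Let $\theta_v$ be the later of $t_k$ and the time at which $c$ disappears.
Both lie in $[T-2\delta,T]$.
By Lemma~\ref{lem:prices}(iii), a source with these closing times has value at most $\rho^*+O(\delta^2)$.

The first of $u,v$ to act behaves as in this source.
An action of $v$ does not affect $P_0$, since $v$ takes $c$ only after all movers are gone.
An action of $u$ can only shrink the set of free pool hubs at later times, since each mover takes the first free hub in a fixed list.
So $u$ and $v$ never gain more than in the source.
They gain at least $\frac13$ less on the event $\mathcal E$ that all of the following hold:
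\[
y_u\in(s,t_0),\qquad y_v\in(t_k,\theta),\qquad\theta_v=\theta,\qquad c\text{ is gone at time }t_k\text{ in the actual run}.
\]

\medskip\noindent\emph{The probability of $\mathcal E$.}
Let $\mathcal G$ be the following event, which does not involve $y_u$ or $y_v$.
No vertex of a pool has its rank in $[s,\theta]$.
Each pool has $m\pm m/(20k)$ free hubs at time $s$.
The number of free movers acting in stage $i$ is within $m/(20k)$ of its target, $3m/2$ or $m$.

The first condition fails with probability $O(kN\alpha)$.
The others concern $2k+1$ binomial variables of variance $O(N)$, so by Chebyshev's inequality they fail with probability $O(k^3/N)$.
Hence $\Pr[\mathcal G]\ge\frac12$ for large $C_1$.

Assume $\mathcal G$.
By induction on $i$, stage $i$ of the reference run empties $P_{i-1}$.
It leaves $m/2\pm(2i+1)m/(20k)$ hubs of $P_i$ free, a number between $0.35m$ and $0.65m$.
If $y_u\in(s,t_0)$, then $u$ takes one hub of $P_0$ before stage $1$, and each of these numbers drops by exactly one.
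So there is a hub $z^*\in P_k$ that is gone at time $t_k$ in the actual run, but stays free until $\theta$ in the reference run.
It is determined by the ranks other than $y_u,y_v$, and it does not depend on the choice of $c$.

Choose $c$ with $\Pr[\mathcal G,\ z^*=c]\ge1/(2N)$.
Then $\Pr[\mathcal E]\ge\alpha\delta/(2N)$, and
\[
V(K_\theta)-\rho^*\nu(K_\theta)\le-\frac{\alpha\delta}{6N}+O(kN\delta^2+N\alpha^3)=-\frac{N^{-16}}6+O(kN^{-17}).
\]
For large $C_1$, this is at most $-N^{-16}/12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:girth}}

The second inequality is Proposition~\ref{prop:lower}.
For the first, we may assume $\ell=2k+3\ge5$, since $\rho_3\le\rho_5$.
Let $\eta=N^{-21}$.
Let $\sigma$ put mass $1-\eta$ on the source $(T,T)$, and mass $\eta$ on the relay $K_\theta$ with $\theta$ uniform in $[T-\delta,T]$.
The choices of $n_i$ and $c$ can be made measurably in $\theta$, and they give finitely many shapes.
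We check the conditions of Lemma~\ref{lem:cert} with $\rho=\rho^*$.

Condition (C1) is Lemma~\ref{lem:prices}(ii) with $\theta'=\theta$.
Each special time of the relay is a translate of $\theta$, or the image of one under $\tau$, which gives (C2).
The relays contribute $O(\eta N^{11}/\delta)=O(1/N)$ to each of $D_\sigma$ and $R_\sigma$, and the source contributes $2(1-\eta)$ to $D_\sigma$.
So (C3) holds with $\lambda_0=1$ and $\lambda_1=3$.
The source has value $\rho^*$, so Lemma~\ref{lem:relay} gives (C4) with $\Delta\ge N^{-37}/12$.

Finally, $\int\nu\,d\sigma\le2$.
Therefore
\[
\rho_\ell\le\rho^*-\Omega(N^{-37})=\rho_\infty-\Omega(\ell^{-111}).\tag*{$\square$}
\]

\section{Conclusion}\label{sec:conclusion}

Odd cycles of any bounded length make \RDO{} strictly worse than it is on bipartite graphs, and their effect decays polynomially with the length.
The relay relies on adversarial preferences at one point in particular.
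When $v$ has just two free neighbors, $c$ and its partner $u$, it must prefer $c$.
Under \MRG{} it would take $u$ half of the time, at a cost that is linear in $\delta$.
So our construction gives no such separation for \MRG.

\paragraph{Open problems:}
\begin{enumerate}
\item Is the ratio of \MRG{} on general graphs equal to its ratio on bipartite graphs? We expect so, but have no proof.
\item Determine $\rho_3$, which lies in $[0.531,0.5944]$.
\item Find the true exponent of $\rho_\infty-\rho_\ell$.
\end{enumerate}

\end{document}
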